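\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\oX}{\overline{X}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Anticipating couplings and time-uniform shadowing\\ of stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a shadowing theorem for dissipative diffusions which needs no stability of the stochastic flow and no hyperbolicity. A process that solves the equation up to local errors of size $\eps$ stays within $O(\eps)$ of an exact solution, in any given $\LL_n$-norm and uniformly in time. The exact solution is driven by another Brownian motion, coupled to the original one in an anticipating way. The result covers elliptic diffusions with multiplicative noise, kinetic Langevin dynamics and stochastic Lorenz systems. When the noise is additive and elliptic and the drift contracts outside a ball, as for a double well, the estimate holds almost surely and for all times simultaneously. We show that adapted couplings cannot achieve these bounds. We apply them to perturbed diffusions, interacting particles, numerical schemes and transport inequalities on path space.
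\end{abstract}

\section{Introduction}

Consider a drift $b_t(x)$ on $\RR^d$, a diffusion matrix $\sigma_t(x)$ and a Brownian motion $W$ of matching dimension. We write $X_{s,t}(x)$ for the solution of
\begin{equation}\label{sde}
dX_{s,t}(x)=b_t(X_{s,t}(x))\,dt+\sigma_t(X_{s,t}(x))\,dW_t,\qquad X_{s,s}(x)=x,
\end{equation}
and $\mathbf P_{s,x}$ for the law of the whole path $(X_{s,t}(x))_{t\geq s}$.

Let $\oX$ be a perturbation of (\ref{sde}), such as a diffusion with slightly different coefficients, a numerical scheme, or a particle in a mean field system. Does $\oX$ remain close to a true solution over an unbounded time horizon?

Del Moral and Singh \cite{DS} bound $X-\oX$ by the size of the perturbation, uniformly in time, under a spectral condition. For constant $\sigma$ this condition requires the symmetric part of $\nabla b$ to be uniformly negative on the whole space. It rules out potentials with several wells as well as chaotic models. Without it the estimate is false in general, because the flow amplifies small errors.

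We show that the estimate survives in these models if one gives up the requirement that the two processes be driven by the same Brownian motion. The main results are stated in section~\ref{sec-main}:
\begin{enumerate}
\item[i.] Every approximate solution is shadowed by an exact one. The $\LL_n$-error is of the order of the local errors, uniformly in time (theorem~\ref{th-Ln}).
\item[ii.] For additive noise, if the spectral condition holds outside a ball, the error is bounded almost surely on the whole half-line (theorem~\ref{th-as}).
\item[iii.] Both results rest on a coupling of two exact solutions under which the paths converge exponentially fast, with a prefactor proportional to the initial distance (theorem~\ref{th-cpl}).
\end{enumerate}

Section~\ref{sec-prel} collects standard estimates. Section~\ref{sec-pin} contains the main new step, a decorrelation estimate for path functionals. Section~\ref{sec-grad} turns it into a gradient estimate on path space, from which the three theorems are derived in section~\ref{sec-interp}. Counterexamples are given in section~\ref{sec-cex} and applications in section~\ref{sec-ill}. One technical lemma is proved in the appendix.

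\subsection{Statement of the main results}\label{sec-main}

Set $\jp{x}=(1+|x|^2)^{1/2}$ and $a=\sigma\sigma'$, where the prime denotes transposition. We write $\nabla b$ for the Jacobian matrix, $\rho(A)$ for the largest eigenvalue of $(A+A')/2$, and $\|\cdot\|_n$ for the norm of $\LL_n(\Omega)$. Throughout, $b_t(0)$ and $\sigma_t(x)$ are bounded, the coefficients and the space derivatives mentioned below are continuous in $(t,x)$, and all bounds are uniform in $t$. We consider three classes of models.
\begin{description}
\item[$(E)$] \emph{Elliptic models.} The derivatives of $b$ and $\sigma$ of orders $1$ to $3$ are bounded, $a\geq cI$, and $x\cdot b_t(x)\leq C-c|x|^2$.
\item[$(P)$] \emph{Drifts of polynomial growth.} The matrix $\sigma$ is constant and invertible, and for some $\nu\geq2$
$$|\nabla b_t(x)|\leq C\jp{x}^{\nu-1},\qquad \rho(\nabla b_t(x))\leq C\jp{x},\qquad -C\jp{x}^\nu\leq x\cdot b_t(x)\leq C-c|x|^\nu .$$
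\item[$(K)$] \emph{Kinetic models.} The equation is $dx^1=x^2dt$, $dx^2=B_t(x^1,x^2)\,dt+\Sigma\,dW$, with $\nabla B$ bounded and $\Sigma$ constant and invertible. There is a $C^2$ function $U\geq1$, with bounded first and second derivatives, such that $c\jp{x}\leq U(x)\leq C\jp{x}$ and $\nabla U\cdot b_t\leq C-cU$.
\end{description}
Class $(P)$ contains the double well $b(x)=x-|x|^2x$. It also contains the Lorenz-63 system (after a shift of the origin), the Lorenz-96 system and Galerkin truncations of the Navier--Stokes equations, with any nondegenerate additive noise. Class $(K)$ contains the Langevin dynamics $B=-x^2-\nabla\Phi(x^1)$ when $\nabla^2\Phi$ is bounded and $x^1\cdot\nabla\Phi\geq c|x^1|^2-C$. There one takes $U^2=C+\Phi+|x^2|^2/2+\eps(x^1\cdot x^2+|x^1|^2/2)$ with $\eps$ small.

From now on $C$ and $c$ are positive constants that may change from line to line. They depend on $d$, on the constants and constant matrices in the assumptions, and on any parameters shown as subscripts. In particular they are unaffected by a shift of the time origin.

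\subsubsection{A shadowing theorem}

A \emph{pseudo-orbit} is a continuous process $\oX$ with a deterministic initial value $x$, adapted to a filtration $(\Ga_t)$ in which $W$ is a Brownian motion. Its \emph{local errors} are
$$\delta_k:=\sup_{k\leq t\leq k+1}|\oX_t-X_{k,t}(\oX_k)|,\qquad k=0,1,2,\dots$$
They involve only intervals of unit length, so classical finite-time estimates control them. A \emph{shadow} is a process $X^\sharp$ with law $\mathbf P_{0,x}$, defined on an extension of the probability space. After a further extension, it is the solution of (\ref{sde}) driven by some Brownian motion $W^\sharp$.

\begin{theo}\label{th-Ln}
Assume $(E)$, $(P)$ or $(K)$. There is a constant $m$ such that, for every $n\in[2,\infty[$, every pseudo-orbit has a shadow satisfying, for all integers $j\geq0$,
$$\Big\|\sup_{j\leq t\leq j+1}|X^\sharp_t-\oX_t|\Big\|_n\leq C_n\,\sup_{k\leq j}\big\|e^{m|\oX_k|}\big\|_{2n}\ \sum_{k\leq j}e^{-c_n(j-k)}\,\|\delta_k\|_{2n}.$$
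\end{theo}

For two diffusions with different drifts and different diffusion matrices, this gives a time-uniform estimate of the form of \cite[theorem 1.3]{DS} with no spectral condition (corollary~\ref{cor-pert}).

\subsubsection{Almost sure estimates}

Consider the following condition, which is met by the double well at every temperature.
\begin{description}
\item[$(C)$] Condition $(P)$ holds, and $\rho(\nabla b_t(x))\leq-\lambda$ for $|x|\geq R_0$, for some $\lambda,R_0>0$.
\end{description}

\begin{theo}\label{th-as}
Assume $(C)$. Every pseudo-orbit has a shadow such that, almost surely,
\begin{equation}\label{as}
|X^\sharp_t-\oX_t|\leq C\sum_{k\leq t}e^{-c(t-k)}\,\delta_k\qquad\mbox{for all } t\geq0 .
\end{equation}
In particular, if $d\oX_t=(b_t(\oX_t)+e_t)\,dt+\sigma\,dW_t$ with $e$ adapted and $|e_t|\leq\eps$, then
\begin{equation}\label{as2}
\PP\Big(\sup_{t\geq0}|X^\sharp_t-\oX_t|\leq C\eps\Big)=1 .
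\end{equation}
If $(W^1,\dots,W^N)$ is a $(\Ga_t)$-Brownian motion and each $\oX^i$ is a pseudo-orbit relative to $W^i$ and $(\Ga_t)$, the $N$ shadows can be chosen independent.
\end{theo}

Up to the constant, (\ref{as2}) is the estimate that holds for a strongly convex potential. For a double well it says that the two processes make each of their infinitely many transitions together.

\subsubsection{A contraction property on path space}

\begin{theo}\label{th-cpl}
Assume $(E)$, $(P)$ or $(K)$. There is a constant $m_1$ such that, for all $n\in[2,\infty[$ and all $s,x,y$, some coupling $(Z,\widetilde Z)$ of $\mathbf P_{s,x}$ and $\mathbf P_{s,y}$ satisfies
\begin{equation}\label{cpl}
\Big\|\sup_{t\geq s}e^{c_n(t-s)}|Z_t-\widetilde Z_t|\Big\|_n\leq C_n\,e^{m_1(|x|\vee|y|)}\,|x-y| .
\end{equation}
Under $(C)$ this holds with $n=\infty$ and $m_1=0$. The law of the coupling can be chosen Borel in $(x,y)$.
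\end{theo}

\subsection{Comments and comparisons with earlier work}

The stochastic Alekseev--Gr\"obner formulae of \cite{DS,HHJM,DFJS} compare two processes driven by the same noise. Monmarch\'e \cite{Mon23} obtains time-uniform $\LL_n$-bounds for this coupling when the drift contracts outside a ball and the temperature exceeds a threshold that grows with $n$.

The closest results at arbitrary temperature come from reflection and sticky couplings \cite{Eb,EZ,DEEGM}. For additive noise and a drift that contracts at large distances, Eberle and Zimmer \cite{EZ} couple two diffusions whose drifts differ by $\eps$ so that the mean distance stays $O(\eps)$. Their paths make rare excursions to a distance of order one, so the $\LL_n$-error is of order $\eps^{1/n}$. All these couplings are adapted. Proposition~\ref{prop-adapted} shows that every adapted coupling suffers a loss of this kind.

Wasserstein distances of order larger than one are studied without global contractivity in \cite{LW,Wang20,HKR,Mon26}. These contraction and convergence estimates are stated for the law at a single time, and such estimates do not by themselves provide a coupling of trajectories. To our knowledge the three theorems above are new even for the one-dimensional double well.

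Shadowing is classical for hyperbolic deterministic systems \cite{Bowen}. Its formulation through couplings of path laws goes back to Ornstein and Weiss \cite{OW}, and to Tupper \cite{Tup} for numerical trajectories. Both notions allow a small exceptional set of times or of outcomes, whereas (\ref{as2}) allows none.

We use several known ideas. The telescoping sum in section~\ref{sec-tel} is that of \cite{DS}, with the flow replaced by a coupling. The duality between gradient estimates and couplings is due to Kuwada \cite{Kuw}, and gradient estimates on path space appear in Naber \cite{Nab}. Combining a Malliavin control with ergodicity and a Lyapunov weight follows Hairer and Mattingly \cite{HM08}. The singular feedback of section~\ref{sec-pinned} is of the type used by Wang \cite{Wang11}, and lemma~\ref{lem-key} is a weak Poincar\'e inequality in the spirit of \cite{Aida,RW}.

The new point is to treat the terminal value of a path separately. On a long block of time, a coupling may enlarge a displacement by any fixed factor inside the block, provided it reduces it at the end. In dual form, we may pay an arbitrarily large constant on all derivatives of a path functional except the terminal one.

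The results have limitations. The couplings are not explicit, the shadow in theorem~\ref{th-Ln} depends on $n$, and we do not track the dependence of the constants on the dimension or the temperature. Unlike \cite{DS}, we need bounded noise that is elliptic or kinetic.

\section{Preliminary results}\label{sec-prel}

\subsection{Notation and basic estimates}

Let $J_{s,t}(y)$ be the Jacobian matrix of $X_{s,t}$ at $y$. Let $P_{s,t}$ be the transition operator and $p_{s,t}(y,z)$ its density. We put $U(x)=\jp{x}$ under $(E)$ and $(P)$, and $\nu=2$ under $(E)$ and $(K)$. In all cases the generator $L_t$ satisfies
\begin{equation}\label{lyap}
L_tU\leq C-c\,U^{\nu-1}.
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{lem-basic}
The flow is global and $C^1$ in the initial condition. There are $\alpha,\gamma,m_0>0$ such that, for all $s\leq t$, all $\beta,\ell,R>0$, all $1\leq n<\infty$ and all bounded measurable $g$,
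\begin{align}
&\EE\,e^{\alpha U(X_{s,t}(y))^\nu}\leq C\exp\big(\alpha e^{-\gamma(t-s)}U(y)^\nu\big),\label{mom1}\\
&\EE\,e^{\beta U(X_{s,t}(y))}\leq C_\beta\exp\big(\beta e^{-\gamma(t-s)}U(y)\big),\label{mom2}\\
&\Big\|\sup_{s\leq t\leq s+\ell}|J_{s,t}(y)|\,e^{m_0U(X_{s,t}(y))}\Big\|_n\leq C_{n,\ell}\,e^{m_0U(y)},\label{tan}\\
&1_{|y|\leq R}\ e^{-C_RU(z)^\nu}\leq p_{s,s+1}(y,z)\leq e^{CU(z)^\nu},\label{dens}\\
&|P_{s,t}g(y)-P_{s,t}g(z)|\leq Ce^{-c(t-s)}\big(e^{U(y)}+e^{U(z)}\big)\sup|g| .\label{mix}
\end{align}
\end{lem}

Until the end of section~\ref{sec-bel} we fix a radius $R_0$ and write $X_t=X_{0,t}(x)$, where $|x|\leq R_0$. We also fix two exponents $(r,q)$, in one of two regimes:
$$1<r<q<\infty,\qquad\mbox{or}\qquad r=q=1\ \mbox{ and $(C)$ holds with radius }R_0 .$$
Constants may depend on $(R_0,r,q)$. They never depend on $x$, and they depend on the horizon $T$ only when this is indicated.

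A function is \emph{admissible} if it is bounded and $C^1$, with a gradient of at most exponential growth. By (\ref{mom2}) and (\ref{tan}), integrating some of its variables along the flow preserves this property. A \emph{functional with horizon $T$} is a random variable
$$F=f(X_{t_1},\dots,X_{t_k};X_T),\qquad 0\leq t_1<\dots<t_k\leq T,$$
together with the admissible function $f$ that represents it. Let $\nabla_if$ be the gradient in the $i$-th variable and $\nabla_*f$ the gradient in the last one. Evaluating these along the path, we set
$$\partial F:=\sum_{i\leq k}|\nabla_if|,\qquad \partial_*F:=|\nabla_*f|,\qquad |dF|:=\partial F+\partial_*F .$$
No constant will depend on $k$ or on the times $t_i$. Finally, $\Wa_t$ is the $\sigma$-field generated by $W$ up to time $t$, and $F_t:=\EE(F\,|\,\Wa_t)$.

\subsection{Poincar\'e inequalities on Wiener space}

The Malliavin derivative of the flow is $D_uX_t=J_{u,t}(X_u)\,\sigma_u(X_u)$ for $u\leq t$. Under $(E)$ and $(K)$ this is classical \cite{Nua}. Under $(P)$ the solution is a $C^1$ function of the continuous path $W$, and its derivative has all moments by (\ref{tan}). Hence functionals belong to the first order Gaussian Sobolev spaces \cite[chapter 5]{Bog}.

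We use two inequalities for a Sobolev functional $G$ on Wiener space. For $1\leq p<\infty$ and any event $A$,
\begin{equation}\label{gauss}
\EE|G-\EE G|^p\leq C_p\,\EE|DG|^p,\qquad \EE\big(|G-\EE G|\,1_A\big)\leq \frac{C\,\EE|DG|}{\sqrt{\log(e/\PP(A))}},
\end{equation}
where $|DG|^2=\int|D_uG|^2du$. The first is Pisier's inequality \cite{Pis}. The second follows from the first, the embedding of $\mathbb D^{1,1}$ in the Orlicz space $L\log^{1/2}L$ \cite{FH}, and H\"older's inequality in Orlicz spaces.

\begin{lem}\label{lem-poinc}
There is a function $\omega$ on $]0,\infty[$, with $\omega(\delta)\to0$ as $\delta\to0$, with the following property. If $F$ has horizon $T$, $0\leq T-t\leq\ell$, and $\PP(A\,|\,\Wa_t)\leq\delta$ almost surely, then
$$\|F-F_t\|_r\leq C_\ell\,\|dF\|_q,\qquad \|(F-F_t)1_A\|_r\leq C_\ell\,\omega(\delta)\,\|dF\|_q .$$
\end{lem}

\begin{proof}
Condition on $\Wa_t$ and regard $F$ as a function of the increments of $W$ on $[t,T]$. Its derivative has norm at most $\Lambda|dF|$, where $\Lambda^2=\int_t^T\sup_{v\leq T}|D_uX_v|^2du$.

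If $q=1$, then $\rho(\nabla b)$ is bounded above, so $\Lambda\leq C_\ell$ and (\ref{gauss}) gives both claims. If $q>1$, then $\|\Lambda\|_n\leq C_{n,\ell}$ for all $n$, by (\ref{mom2}) and (\ref{tan}). Fix $p\in\,]r,q[$. The first inequality in (\ref{gauss}) and H\"older's inequality give $\|F-F_t\|_p\leq C_\ell\|dF\|_q$. Both claims follow, with $\omega(\delta)=\delta^{1/r-1/p}$.
\end{proof}

\section{Pinned flows and decorrelation}\label{sec-pin}

\subsection{Pinned flows}\label{sec-pinned}

Let $T=\tau+1$. We steer solutions started from different points at time $\tau$ to one common random point at time $T$.

\begin{lem}\label{lem-steer}
There are processes $Y_t(y,z)$ and $u_t(y,z)$, $t\in[\tau,T]$, adapted to the increments of $W$ after time $\tau$, such that
$$dY_t=b_t(Y_t)\,dt+\sigma_t(Y_t)(dW_t+u_t\,dt),\qquad Y_\tau(y,z)=y,\qquad Y_T(y,z)=X_{\tau,T}(z).$$
The map $y\mapsto Y(y,z)$ is $C^1$ and $u(z,z)=0$. For $|y|,|\tilde y|,|z|\leq R$ and $n<\infty$,
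$$\Big\|\sup_{|y|\leq R}\,\sup_t|\nabla_yY_t(y,z)|\Big\|_n\leq C_{n,R},\qquad \sup_t\|u_t(y,z)-u_t(\tilde y,z)\|_n\leq C_{n,R}\,|y-\tilde y| .$$
\end{lem}

\begin{proof}
Write $Z_t=X_{\tau,t}(z)$. Under $(P)$ take
$$Y_t=Z_t+(T-t)(y-z),\qquad u_t=\sigma^{-1}\big(b_t(Z_t)-b_t(Y_t)-(y-z)\big).$$
Under $(K)$ let $h$ be the cubic polynomial with $(h,\dot h)(\tau)=y-z$ and $(h,\dot h)(T)=0$. Take
$$Y_t=Z_t+(h,\dot h)(t),\qquad u_t=\Sigma^{-1}\big(\ddot h(t)+B_t(Z_t)-B_t(Y_t)\big).$$
In both cases the bounds follow from (\ref{mom2}).

Under $(E)$ set $Y_t=Z_t+(T-t)\zeta_t$, where $\zeta_\tau=y-z$ and
$$d\zeta_t=\frac{b_t(Z_t+(T-t)\zeta_t)-b_t(Z_t)}{T-t}\,dt+\frac{\sigma_t(Z_t+(T-t)\zeta_t)-\sigma_t(Z_t)}{T-t}\,dW_t .$$
These coefficients vanish at $\zeta=0$, and their $\zeta$-derivatives of orders $1$ to $3$ are bounded by constants up to time $T$. The standard estimates for stochastic flows \cite[sections 4.5--4.6]{Kun} show that $\zeta$ is $C^1$ in $y$, and that $\sup_{|y|\leq R}\sup_t(|\zeta_t|+|\nabla_y\zeta_t|)$ has $\LL_n$-norm at most $C_{n,R}$. Since $dY=b(Y)dt+\sigma(Y)dW-\zeta\,dt$, we can take $u_t=-(\sigma_t'a_t^{-1})(Y_t)\,\zeta_t$.
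\end{proof}

Put $\mathcal E(y,z)=\exp\big(-\int_\tau^Tu\cdot dW-\frac12\int_\tau^T|u|^2dt\big)$. Let $g$ be a measurable function of a path on $[\tau,T]$. Then
\begin{align}
\EE\big(\mathcal E(y,z)\,g(Y(y,z))\big)&\leq\EE\,g(X_{\tau,\cdot}(y))&&\mbox{if } g\geq0,\label{girs}\\
\big|\EE\,g(Y(y,z))-\EE\,g(X_{\tau,\cdot}(y))\big|&\leq C_R\,|y-z|&&\mbox{if } |g|\leq1\mbox{ and }|y|,|z|\leq R.\label{tv}
\end{align}
For (\ref{girs}), switch off $u$ when $\int|u|^2dt$ reaches a given level, apply Girsanov's theorem, and let the level tend to infinity. Estimate (\ref{tv}) is Pinsker's inequality, since the law of $W+\int u\,dt$ has entropy at most $\frac12\EE\int|u|^2dt$ relative to Wiener measure. Finally, $y\mapsto\log\mathcal E(y,z)$ is locally Lipschitz in every $\LL_n$ and vanishes at $z$. By Kolmogorov's criterion it has a continuous version with
\begin{equation}\label{kolm}
\EE\sup_{|y|\leq R}|\log\mathcal E(y,z)|\leq C_R\qquad\mbox{for }|z|\leq R .
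\end{equation}

The next lemma says that if $\partial F$ is very small, then $F_\tau$ depends on the past essentially through $X_\tau$ alone.

\begin{lem}\label{lem-key}
For $T=\tau+1\geq1$, $\delta>0$ and every functional $F$ with horizon $T$,
$$\|F_\tau-\EE(F\,|\,X_\tau)\|_r\leq\delta\,\|\partial_*F\|_q+C_{T,\delta}\,\|\partial F\|_q .$$
\end{lem}

\begin{proof}
\emph{Step 1.} We first show that if $|f|\leq1$, then
\begin{equation}\label{step1}
\|F_\tau-\EE(F\,|\,X_\tau)\|_r\leq8\delta+C_{T,\delta}\|\partial F\|_q .
\end{equation}
We make the following choices in order. None depends on $x$ or $f$.
\begin{itemize}
\item By (\ref{mom2}), choose $R_1$ with $\PP(|X_\tau|>R_1)^{1/r}\leq\delta$.
\item Partition the ball of radius $R_1$ into Borel cells $A_1,\dots,A_N$, with points $z_j\in A_j$, so that the right side of (\ref{tv}) is at most $\delta$ for $y\in A_j$ and $z=z_j$.
\item Choose $R\geq R_1$ with $2C_T\,\PP(|X_\tau|>R)^{1/q}\leq\delta/N$, where $C_T$ is the constant of lemma~\ref{lem-poinc} for $\ell=T$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ for $|y|\leq R$ and to $0$ for $|y|\geq R+1$, with $|\nabla\psi|\leq2$.
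\item Let $\chi_j$ be the indicator of the event that $\sup_t|\nabla_yY_t(y,z_j)|\leq K$ and $\mathcal E(y,z_j)\geq1/K$ for all $|y|\leq R+2$. By lemma~\ref{lem-steer} and (\ref{kolm}), choose $K\geq1$ with $\PP(\chi_j=0)\leq\delta$ for all $j$.
\end{itemize}
Let $t_1,\dots,t_l$ be those times of $F$ that are at most $\tau$. Define $H^j=h_j(X_{t_1},\dots,X_{t_l};X_\tau)$ by
$$h_j(y_1,\dots,y_l;y)=\psi(y)\,\EE\Big[\chi_j\,f\big(y_1,\dots,y_l,Y_{t_{l+1}}(y,z_j),\dots,Y_{t_k}(y,z_j);X_{\tau,T}(z_j)\big)\Big].$$
This is a functional with horizon $\tau$. Neither $\chi_j$ nor the last argument of $f$ depends on $y$, so \emph{$\nabla_*f$ does not appear in the gradient of $h_j$}. We have $\chi_j\leq K\mathcal E(y,z_j)$ on the support of $\psi$, and $X_{\tau,T}(z_j)=Y_T(y,z_j)$. Hence (\ref{girs}) gives
$$|dH^j|\leq K^2\,\EE(\partial F\,|\,\Wa_\tau)+2\cdot1_{|X_\tau|>R}.$$
By lemma~\ref{lem-poinc} with $t=0$,
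$$\|H^j-\EE H^j\|_r\leq C_TK^2\|\partial F\|_q+\delta/N .$$
On the event $X_\tau\in A_j$ we have $|H^j-F_\tau|\leq2\delta$, by (\ref{tv}) and the choice of $K$. The function $g=\sum_j(\EE H^j)1_{A_j}$ therefore satisfies
$$\|F_\tau-g(X_\tau)\|_r\leq4\delta+NC_TK^2\|\partial F\|_q .$$
Conditioning on $X_\tau$ gives the same bound for $\EE(F|X_\tau)-g(X_\tau)$, and (\ref{step1}) follows.

\emph{Step 2.} If $\|dF\|_q=0$ then $F$ is constant. So we may assume that $\EE F=0$ and $\|dF\|_q=1$. By lemma~\ref{lem-poinc} with $t=0$, we have $\PP(|F|>M)\leq C_T/M$, and then $\|F1_{|F|>M}\|_r\leq\delta$ for some $M=M(T,\delta)$.

Let $\phi$ be smooth, with $\phi(v)=v$ on $[-M,M]$, $|\phi|\leq2M$, and derivative in $[0,1]$. Then $\|F-\phi(F)\|_r\leq\delta$ and $\partial(\phi(F))\leq\partial F$. Apply (\ref{step1}) to $\phi(F)/(2M)$, with $\delta/(16M)$ in place of $\delta$. We obtain
$$\|F_\tau-\EE(F\,|\,X_\tau)\|_r\leq3\delta+C_{T,\delta}\|\partial F\|_q .$$
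Since $1\leq\|\partial_*F\|_q+\|\partial F\|_q$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A decorrelation estimate}

In the next proposition the coefficients of $\|\partial_*F\|_q$ do not depend on the horizon.

\begin{prop}\label{prop-dec}
There is a constant $C_0$ with the following property. For each $\eta>0$ there is $\ell$ such that every functional with horizon $T\geq\ell$ satisfies
\begin{align}
\|F-\EE F\|_r&\leq C_0\,\|\partial_*F\|_q+C_{T}\,\|\partial F\|_q,\label{dec1}\\
\|F_{T-\ell}-\EE F\|_r&\leq\eta\,\|\partial_*F\|_q+C_{T,\eta}\,\|\partial F\|_q .\label{dec2}
\end{align}
\end{prop}

\begin{proof}
Let $\tau=T-1\geq1$. By (\ref{mom2}), $X_{\tau-1}$ lies in a fixed ball with probability at least $1/2$. Hence (\ref{dens}) and the Chapman--Kolmogorov equation give a constant $C_1$ such that
\begin{equation}\label{ratio}
p_{t,\tau}(y,z)\leq e^{C_1U(z)^\nu}\,p_{0,\tau}(x,z)\qquad\mbox{for all } y,z\mbox{ and } 0\leq t\leq\tau-1 .
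\end{equation}
Put $\theta=\alpha/(2C_1)$, fix $j\geq1$ with $e^{-\gamma j}\leq\theta$, and assume $T\geq j+2$.

Assume $\EE F=0$ and write $\EE(F|X_\tau)=g(X_\tau)$, so that $\|g(X_\tau)\|_r\leq\|F\|_r$. Fix $\eps\in\,]0,1[$ and set
$$\Da:=\|F\|_r+\|\partial_*F\|_q+C_{T,\eps}\|\partial F\|_q .$$
By lemma~\ref{lem-key}, we can choose $C_{T,\eps}\geq1$ so that
\begin{equation}\label{d1}
\|F_\tau-g(X_\tau)\|_r\leq\eps\Da .
\end{equation}
The parameters $R$, $R'$ and $\ell$ below depend on $\eps$ but not on $T$.

\emph{Step 1: the tails of $g$ are small.} Let $A=\{U(X_\tau)^\nu>R+\theta\,U(X_{\tau-j})^\nu\}$. By (\ref{mom1}) and Markov's inequality, $\PP(A\,|\,\Wa_{\tau-j})\leq Ce^{-\alpha R}$. Since $A\in\Wa_\tau$, lemma~\ref{lem-poinc} gives, for $R$ large,
\begin{equation}\label{d2}
\|F_\tau1_A\|_r\leq\|F1_A\|_r\leq\|(F-F_{\tau-j})1_A\|_r+(Ce^{-\alpha R})^{1/r}\|F\|_r\leq\eps\Da .
\end{equation}
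On the complement of $A$, (\ref{ratio}) and the choice of $\theta$ give
$$\EE\big(|g(X_\tau)|^r1_{A^c}\,\big|\,\Wa_{\tau-j}\big)\leq e^{C_1R}\,e^{\alpha U(X_{\tau-j})^\nu/2}\,\|F\|_r^r .$$
Let $A'=\{U(X_{\tau-j})^\nu>R'\}$. By (\ref{mom1}), $\EE(e^{\alpha U(X_{\tau-j})^\nu/2}1_{A'})\leq Ce^{-\alpha R'/2}$. So for $R'$ large
\begin{equation}\label{d3}
\|g(X_\tau)1_{A^c\cap A'}\|_r\leq\eps\Da .
\end{equation}
Outside $A\cup A'$ we have $U(X_\tau)^\nu\leq R'':=R+\theta R'$. Set $g_0=g\,1_{U^\nu\leq R''}$. Then (\ref{d1})--(\ref{d3}) give $\|(g-g_0)(X_\tau)\|_r\leq3\eps\Da$, and hence
\begin{equation}\label{d4}
\|F_\tau-g_0(X_\tau)\|_r\leq4\eps\Da,\qquad|\EE\,g_0(X_\tau)|\leq4\eps\Da .
\end{equation}

\emph{Step 2: mixing.} By (\ref{ratio}), $\sup|P_{\tau-1,\tau}g_0|\leq e^{C_1R''}\|F\|_r$. By (\ref{mix}) and (\ref{mom2}), there is $\ell(\eps)\geq j+2$ such that, for $T\geq\ell\geq\ell(\eps)$,
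$$\big\|P_{T-\ell,\tau}g_0(X_{T-\ell})-\EE\,g_0(X_\tau)\big\|_r\leq\eps\|F\|_r .$$
Together with (\ref{d4}), this gives
\begin{equation}\label{d5}
\|F_{T-\ell}\|_r\leq9\eps\,\big(\|F\|_r+\|\partial_*F\|_q+C_{T,\eps}\|\partial F\|_q\big).
\end{equation}

\emph{Step 3: absorption.} Take $\eps=1/18$ and $\ell_0=\ell(1/18)$. Lemma~\ref{lem-poinc} gives $\|F\|_r\leq C_{\ell_0}\|dF\|_q+\|F_{T-\ell_0}\|_r$. Inserting (\ref{d5}) and absorbing $\|F\|_r/2$ proves (\ref{dec1}) for $T\geq\ell_0$, with $C_0=2C_{\ell_0}+1$. Now choose $\eps$ with $9\eps(1+C_0)\leq\eta$, take $\ell=\ell_0\vee\ell(\eps)$, and insert (\ref{dec1}) in (\ref{d5}). This proves (\ref{dec2}).
\end{proof}

\section{Gradient estimates on path space}\label{sec-grad}

\subsection{Bismut--Elworthy--Li formulae}\label{sec-bel}

\begin{prop}\label{prop-block}
For every $\eta>0$ there is $T\geq1$ such that, for all $|x|\leq R_0$ and all functionals with horizon $T$,
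$$|\nabla_x\EE F|\leq\eta\,\|\partial_*F\|_q+C_\eta\,\|\partial F\|_q .$$
\end{prop}

\begin{proof}
Let $e$ be a unit vector and $v$ an adapted process with bounded moments of all orders. Denote the columns of $\sigma_t$ by $\sigma_{t,l}$, and let $V$ solve
$$dV_t=\nabla b_t(X_t)V_t\,dt+\sum_l\nabla\sigma_{t,l}(X_t)V_t\,dW^l_t-\sigma_t(X_t)v_t\,dt,\qquad V_0=e .$$
Variation of constants gives $J_{0,t}(x)e=V_t+\int_0^tD_uX_t\,v_u\,du$. Put $M_t=\int_0^tv_u\cdot dW_u$. Malliavin integration by parts yields
\begin{equation}\label{bel}
e\cdot\nabla_x\EE F=\EE\Big(\sum_i\nabla_if\cdot V_{t_i}+\nabla_*f\cdot V_T\Big)+\EE(FM_T).
\end{equation}

\emph{Case $q>1$.} We take $v_t=0$ and $V_t=0$ for $t>1$. On $[0,1]$ we take
$$\begin{array}{lll}
(E):&V_t=(1-t)J_{0,t}(x)e,&v_t=(\sigma_t'a_t^{-1})(X_t)J_{0,t}(x)e,\\[2pt]
(P):&V_t=(1-t)e,&v_t=\sigma^{-1}(e+\nabla b_t(X_t)V_t),\\[2pt]
(K):&V_t=(h,\dot h)(t),&v_t=\Sigma^{-1}(\nabla B_t(X_t)V_t-\ddot h(t)),
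\end{array}$$
where $h$ is the cubic with $(h,\dot h)(0)=e$ and $(h,\dot h)(1)=0$. The variables $\sup_t|V_t|$ and $M_T=M_1$ have bounded moments of all orders. For $T=\ell+1$, formula (\ref{bel}) gives
$$|e\cdot\nabla_x\EE F|\leq C\|\partial F\|_q+C\|F_{T-\ell}-\EE F\|_r ,$$
and we conclude by (\ref{dec2}).

\emph{Case $q=1$.} Here $M$ has to be bounded. Let $\kappa=\lambda+0\vee\sup_{t,y}\rho(\nabla b_t(y))$. Let $\psi$ be a smooth, compactly supported function with values in $[0,1]$, equal to $1$ on the ball of radius $R_0$. With a cutoff on a logarithmic scale we can make $\sup|y||\nabla\psi(y)|$ as small as we like. Put $\varphi(y)=\psi(y)y$. The matrix $G=a(\nabla\varphi)'a^{-1}$ is then uniformly as close to $\psi I$ as we like. By $(C)$ we may thus assume that $\rho(\nabla b_t-\kappa G)\leq-\lambda/2$ everywhere.

Choose the feedback $v_t=\kappa\,\sigma'\,\nabla\varphi(X_t)'\,a^{-1}V_t$. Then $\dot V_t=(\nabla b_t-\kappa G)(X_t)V_t$, so $|V_t|\leq e^{-\lambda t/2}$. By It\^o's formula,
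$$M_t-M_s=\kappa\Big[a^{-1}V_u\cdot\varphi(X_u)\Big]_{u=s}^{u=t}-\kappa\int_s^t\Big(a^{-1}\dot V_u\cdot\varphi(X_u)+a^{-1}V_u\cdot L_u\varphi(X_u)\Big)du .$$
As $\varphi$ has compact support, $|M_t-M_s|\leq Ce^{-\lambda s/2}$ for all $s\leq t$. Splitting $M_T$ at time $T-\ell$ in (\ref{bel}), we get
$$|e\cdot\nabla_x\EE F|\leq\|\partial F\|_1+e^{-\lambda T/2}\|\partial_*F\|_1+C\|F_{T-\ell}-\EE F\|_1+Ce^{-\lambda(T-\ell)/2}\|F-\EE F\|_1 .$$
We conclude by proposition~\ref{prop-dec}, choosing first $\ell$ and then $T$.
\end{proof}

\subsection{Uniform estimates with respect to the time horizon}

\begin{theo}\label{th-grad}
Either let $q\in\,]1,2]$ and $w=e^{2m_0U}$, or assume $(C)$ and let $q=1$ and $w=1$. For all $x$, all $s\leq t_1<\dots<t_k$ and all $F=f(X_{s,t_1}(x),\dots,X_{s,t_k}(x))$ with $f$ admissible,
\begin{equation}\label{grad}
|\nabla_x\EE F|\leq C_q\,w(x)\,\|\Na\|_q,\qquad\mbox{where }\ \Na:=\sum_ie^{-c_q(t_i-s)}|\nabla_if| .
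\end{equation}
\end{theo}

\begin{proof}
The rate $c=c_q$ is chosen below. Fix $H$, and let $K$ be the best constant in (\ref{grad}) over all $s,x$ and all $F$ with $t_k\leq H$. It is finite by (\ref{tan}), or by the upper bound on $\rho(\nabla b)$ when $q=1$. It suffices to prove that $K\leq C+K/2$, with $c$ and $C$ independent of $H$.

For $S>0$, the Markov property represents $\widetilde F=\EE(F\,|\,\Wa_{s+S})$ as an admissible function of the variables $X_{s,t_i}(x)$ with $t_i\leq s+S$ and of the terminal variable $X_{s,s+S}(x)$. We apply the definition of $K$ at time $s+S$, with the earlier variables frozen. If $e^{cS}\leq2$, this gives
\begin{equation}\label{rec}
\partial\widetilde F\leq2\,\EE(\Na\,|\,\Wa_{s+S}),\qquad\partial_*\widetilde F\leq2K\,w(X_{s,s+S}(x))\,\EE(\Na^q\,|\,\Wa_{s+S})^{1/q}.
\end{equation}

\emph{Case $q>1$.} Let $n$ be the conjugate exponent of $q$. By (\ref{tan}), (\ref{mom2}) and the Cauchy--Schwarz inequality,
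$$\big\|\,|J_{s,s+1}(x)|\,w(X_{s,s+1}(x))\big\|_n\leq C_n\exp\big(m_0(1+e^{-\gamma})U(x)\big).$$
Choose $R_0$ so that this is at most $w(x)/4$ for $|x|>R_0$. For such $x$, the chain rule and (\ref{rec}) with $S=1$ give
$$|\nabla_x\EE F|=|\nabla_x\EE\widetilde F|\leq(C+K/2)\,w(x)\,\|\Na\|_q .$$

Now let $|x|\leq R_0$ and fix $q_0\in\,]1,q[$. By (\ref{rec}), (\ref{mom2}) and H\"older's inequality, $\|\partial_*\widetilde F\|_{q_0}\leq C_2K\|\Na\|_q$, where $C_2$ does not depend on $S$. Let $T$ be given by proposition~\ref{prop-block} for the exponent $q_0$ and for $\eta=1/(2C_2)$. Take $S=T$ and $c=(\log2)/T$. Then $|\nabla_x\EE F|\leq(C+K/2)\|\Na\|_q$, which suffices because $w\geq1$.

\emph{Case $q=1$.} Let $T$ be given by proposition~\ref{prop-block} for $\eta=1/4$, and take $c=\lambda\wedge((\log2)/T)$. By (\ref{rec}), inequality (\ref{grad}) holds for $|x|\leq R_0$ with the constant $K':=C+K/2$, where we may assume $C\geq1$.

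For $|x|>R_0$, let $\varsigma$ be the first time at which $|X_{s,t}(x)|=R_0$. By $(C)$, $|J_{s,t}(x)|\leq e^{-c(t-s)}$ for $t\leq\varsigma$. For a unit vector $e$, write
$$e\cdot\nabla_x\EE F=\EE\sum_{t_i\leq\varsigma}\nabla_if\cdot J_{s,t_i}(x)e+\EE\sum_{t_i>\varsigma}\nabla_if\cdot J_{\varsigma,t_i}(X_{s,\varsigma}(x))\,J_{s,\varsigma}(x)e .$$
By the strong Markov property, the conditional expectation of the second sum given $\Wa_\varsigma$ is the derivative, in the direction $J_{s,\varsigma}(x)e$, of an expectation of the same type started at $(\varsigma,X_{s,\varsigma}(x))$. Its absolute value is therefore at most
$$e^{-c(\varsigma-s)}\,K'\ \EE\Big(\sum_{t_i>\varsigma}e^{-c(t_i-\varsigma)}|\nabla_if|\ \Big|\ \Wa_\varsigma\Big).$$
Hence $|\nabla_x\EE F|\leq K'\,\EE\,\Na$, and so $K\leq K'$.
\end{proof}

\section{Forward-backward interpolation}\label{sec-interp}

\subsection{From gradients to couplings}

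\begin{proof}[Proof of theorem~\ref{th-cpl}]
Let $q$ be the conjugate exponent of $n$, let $c=c_q$, and put $x_\theta=x+\theta(y-x)$. Set $\Gamma=C_q|x-y|\max_{\theta\in[0,1]}w(x_\theta)$. For a suitable $m_1$, this is at most the right side of (\ref{cpl}).

Fix times $s\leq t_1<\dots<t_k$. Equip $(\RR^d)^k$ with the norm $|v|_c=\max_ie^{c(t_i-s)}|v_i|$. Its dual norm is $|\xi|_c^*=\sum_ie^{-c(t_i-s)}|\xi_i|$. Let $\mu_\theta$ be the law of $(X_{s,t_i}(x_\theta))_i$, and let $\mu=d\theta\,\mu_\theta$. For a smooth function $\phi$ with compact support in $]0,1[\,\times(\RR^d)^k$, the derivative of $\theta\mapsto\mu_\theta(\phi(\theta,\cdot))$ has integral zero. Theorem~\ref{th-grad} thus gives
$$\Big|\int\partial_\theta\phi\,d\mu\Big|\leq\Gamma\,\big\|\,|\nabla\phi|_c^*\,\big\|_{\LL_q(\mu)} .$$
By the Hahn--Banach theorem there is a vector field $v$ with $\|\,|v|_c\|_{\LL_n(\mu)}\leq\Gamma$ and $\int(\partial_\theta\phi+v\cdot\nabla\phi)\,d\mu=0$ for all such $\phi$.

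So the weakly continuous curve $\mu_\theta$ solves the continuity equation with a velocity in $\LL_2(\mu)$. The superposition principle \cite[theorem 8.2.1]{AGS} provides a random absolutely continuous curve $\xi_\theta$, with law $\mu_\theta$ at each $\theta\in[0,1]$, such that $\dot\xi_\theta=v(\theta,\xi_\theta)$ almost everywhere. It follows that $\|\,|\xi_1-\xi_0|_c\|_n\leq\Gamma$. Completing $\xi_0$ and $\xi_1$ to full paths with their conditional laws, we get a coupling of $\mathbf P_{s,x}$ and $\mathbf P_{s,y}$ that satisfies (\ref{cpl}) with the supremum restricted to the $t_i$.

Let the finite sets of times increase to a dense subset of $[s,\infty[$. Couplings with given marginals form a weakly compact set, and the $\LL_n$-norm of a nonnegative lower semicontinuous function is weakly lower semicontinuous, also for $n=\infty$. Hence every limit point satisfies (\ref{cpl}). For the same reasons, the set of couplings satisfying (\ref{cpl}) is compact and has a closed graph in $(x,y)$. It therefore has a Borel selection \cite[theorem 18.18]{Kec}.
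\end{proof}

\subsection{An interpolating telescoping sum}\label{sec-tel}

\begin{proof}[Proof of theorems~\ref{th-Ln} and~\ref{th-as}]
Fix an integer $H$. We construct paths $Z^H,Z^{H-1},\dots,Z^0$, in this order, with the following property:
\begin{center}
$Z^k=\oX$ on $[0,k]$, and given $\Ga_k$ the restriction of $Z^k$ to $[k,\infty[$ has law $\mathbf P_{k,\oX_k}$.
\end{center}
Start with $Z^H_t=X_{H,t}(\oX_H)$ for $t\geq H$. Suppose that $Z^{k+1}$ has been constructed. On $[k,k+1]$ put $Z^k_t=X_{k,t}(\oX_k)$, and let $y_k=Z^k_{k+1}$. Consider the coupling of $\mathbf P_{k+1,y_k}$ and $\mathbf P_{k+1,\oX_{k+1}}$ given by theorem~\ref{th-cpl}. Using new independent randomness, draw $Z^k$ on $[k+1,\infty[$ from the conditional law of the first path, given that the second is $Z^{k+1}$.

The points $y_k$ and $\oX_{k+1}$ are $\Ga_{k+1}$-measurable. Given $\Ga_{k+1}$, the pair $(Z^k,Z^{k+1})$ on $[k+1,\infty[$ therefore has the law of this coupling. In particular $Z^k$ has conditional law $\mathbf P_{k+1,y_k}$ there, and the Markov property gives the required property at rank $k$. Thus $Z^0$ has law $\mathbf P_{0,x}$.

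Let $\Theta_k=\sup_{t\geq k+1}e^{c_n(t-k-1)}|Z^k_t-Z^{k+1}_t|$. For $j<H$ and $t\in[j,j+1]$ we have $Z^{j+1}_t=\oX_t$, so
\begin{equation}\label{tel}
|Z^0_t-\oX_t|=\Big|\sum_{k\leq j}(Z^k_t-Z^{k+1}_t)\Big|\leq\delta_j+\sum_{k<j}e^{-c_n(j-k-1)}\,\Theta_k .
\end{equation}
Note that $|y_k-\oX_{k+1}|\leq\delta_k$. Under $(C)$ we take $n=\infty$. Then $\Theta_k\leq C\delta_k$, which gives (\ref{as}) for $t<H$. For finite $n$, (\ref{cpl}) and (\ref{mom2}) give, for a suitable $m$,
$$\|\Theta_k\|_n\leq C_n\big\|e^{m_1(|y_k|\vee|\oX_{k+1}|)}\big\|_{2n}\|\delta_k\|_{2n}\leq C_n\max_{i\in\{k,k+1\}}\big\|e^{m|\oX_i|}\big\|_{2n}\,\|\delta_k\|_{2n}.$$
This gives the bound of theorem~\ref{th-Ln} for $j<H$.

The laws of $(\oX,(\delta_k)_k)$ and of $Z^0$ do not depend on $H$. Their joint laws therefore have a weak limit point as $H\to\infty$, and the bounds pass to the limit by lower semicontinuity. Drawing $X^\sharp$ from the limiting conditional law given $(\oX,(\delta_k)_k)$ produces the shadow.

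Under $(C)$ the function $\rho(\nabla b)$ is bounded above. For a drift perturbation $e$, Gronwall's lemma gives
\begin{equation}\label{gron}
\delta_k\leq C\int_k^{k+1}|e_u|\,du ,
\end{equation}
and (\ref{as2}) follows. For $N$ pseudo-orbits, run the construction for each of them with independent auxiliary randomness. The same backward induction shows that, given $\Ga_k$, the $N$ paths of rank $k$ are independent. Independence at rank $0$ is preserved in the limit.
\end{proof}

\section{Some counterexamples}\label{sec-cex}

In this section $d=1$, $\sigma=1$ and $x=0$. The process $\oX$ solves the equation with drift $b+\eps$, where $\eps\in\,]0,1]$. We first show that anticipation is necessary. The argument uses the optimality of the synchronous coupling in dimension one, as in \cite{BT}.

\begin{prop}\label{prop-adapted}
Let $b$ be smooth, with bounded derivatives of all positive orders. Assume $(C)$, and assume $\nabla b\geq1$ on $[-1,2]$. There are $c,\Lambda>0$ with the following property. If $W$ and $W^\sharp$ are Brownian motions in a common filtration, then for every even $n\geq2$
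$$\sup_t\|X^\sharp_t-\oX_t\|_n\geq c\,\eps^{\Lambda/n}.$$
\end{prop}

\begin{proof}
Let $u(t,y,z)=\EE(\oX_{0,t}(z)-X_{0,t}(y))^n$, with both flows driven by $W$. This function is smooth, with derivatives of polynomial growth, and it solves the backward equation of the synchronous pair. Both flows are increasing, so $\partial_y\partial_zu\leq0$. Write $d\langle W,W^\sharp\rangle_t=\vartheta_tdt$, where $\vartheta_t\leq1$. For any $t_0$, the process $u(t_0-t,X^\sharp_t,\oX_t)$ has drift $(\vartheta_t-1)\partial_y\partial_zu\geq0$. Hence $\EE(X^\sharp_{t_0}-\oX_{t_0})^n\geq u(t_0,0,0)$.

Take $t_0=\log(1+1/\eps)$. By the Markov property, $X_{0,\cdot}(0)$ stays in $[-1,1]$ up to time $t_0$ with probability at least $ce^{-\Lambda t_0}$. On this event the synchronous difference $\Delta=\oX-X\geq0$ satisfies $\dot\Delta\geq\Delta+\eps$ whenever $\Delta\leq1$. So $\Delta_{t_0}\geq1$, and $u(t_0,0,0)\geq c\,\eps^\Lambda$.
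\end{proof}

Next we show that $(C)$ cannot be replaced in theorem~\ref{th-as} by contraction at large distances, the assumption of \cite{Eb,EZ}.

\begin{prop}
Let $b$ be smooth and nonincreasing. Assume that $b(y)+y$ has period $2$ and that $b=0$ on $[-1/2,1/2]$. Then, for every $\eps$, every shadow satisfies $\PP(\sup_t|X^\sharp_t-\oX_t|>1/4)>0$.
\end{prop}

\begin{proof}
For an even integer $j\geq2$ we have $b=-j$ on $[j-1/2,j+1/2]$. The principal Dirichlet eigenvalue of Brownian motion on an interval of length $1/2$ is $2\pi^2$. Girsanov's formula therefore gives
\begin{align*}
\PP\big(|X^\sharp_u-j|\leq1/2\mbox{ for all }u\in[1,1+t]\big)&\leq e^{j-j^2t/2},\\
\PP\big(|\oX_u-j|\leq1/4\mbox{ for all }u\in[1,1+t]\big)&\geq c_{j,\eps}\,e^{-((j-\eps)^2/2+2\pi^2)t}.
\end{align*}
If the distance never exceeded $1/4$, the second event would be contained in the first. This is impossible when $j\eps>2\pi^2+1$ and $t$ is large.
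\end{proof}

Finally, exponential mixing alone does not imply (\ref{as2}). On the circle, Brownian motion and Brownian motion with drift $\eps$ have different winding speeds. Under any coupling they become antipodal infinitely often.

\section{Illustrations}\label{sec-ill}

\subsection{Perturbation analysis}

\begin{cor}\label{cor-pert}
Assume $(E)$, $(P)$ or $(K)$. Let
$$d\oX_t=(b_t(\oX_t)+e_t)\,dt+(\sigma_t(\oX_t)+g_t)\,dW_t,$$
with $e$ and $g$ adapted, and assume $\sup_t\EE e^{\beta|\oX_t|}<\infty$ for every $\beta$. For each $n\in[2,\infty[$ there is a shadow with
$$\sup_t\|X^\sharp_t-\oX_t\|_n\leq C_n\,\sup_t\big(\|e_t\|_{4n}+\|g_t\|_{4n}\big),$$
where $C_n$ also depends on these exponential moments.
\end{cor}

By the proof of (\ref{mom2}), the moment assumption holds whenever $\oX$ is a diffusion with bounded diffusion matrix whose generator satisfies (\ref{lyap}).

\begin{proof}
On $[k,k+1]$ write $X_t=X_{k,t}(\oX_k)$. Put $A_t=C\int_k^t(1+|X_u|+|\oX_u|)du$ and $S_t=e^{-2A_t}|\oX_t-X_t|^2$. In all three classes $\rho(\nabla b_t(y))\leq C\jp{y}$ and $\sigma$ is Lipschitz. If the constant in $A$ is large enough, It\^o's formula gives
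$$dS_t\leq C(|e_t|^2+|g_t|^2)\,dt+dN_t,\qquad d\langle N\rangle_t\leq C(S_t^2+|g_t|^4)\,dt,$$
for a local martingale $N$. The Burkholder--Davis--Gundy and Gronwall inequalities bound $\|\sup_tS_t^{1/2}\|_{4n}$ by $C_n\sup_t(\|e_t\|_{4n}+\|g_t\|_{4n})$. Jensen's inequality and (\ref{mom2}) give $\|e^{A_{k+1}}\|_{4n}\leq C_n$. This bounds $\|\delta_k\|_{2n}$, and theorem~\ref{th-Ln} applies.
\end{proof}

\subsection{Interacting diffusions}

Assume $(C)$, and let $B(y,z)$ be a $C^1$ function with $|B|+|\nabla B|\leq\eps$. Consider $N$ particles started at $x$ and driven by independent Brownian motions:
$$d\xi^i_t=\Big(b_t(\xi^i_t)+\frac1N\sum_lB(\xi^i_t,\xi^l_t)\Big)dt+\sigma\,dW^i_t .$$
Let $\mu_t$ be the law at time $t$ of the associated McKean--Vlasov diffusion.

\begin{cor}
There is $\eps_0>0$ such that, for $\eps\leq\eps_0$ and every $N$, there are independent copies $X^{\sharp,1},\dots,X^{\sharp,N}$ of the McKean--Vlasov diffusion with
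$$z_j:=\max_i\Big\|\sup_{j\leq t\leq j+1}|\xi^i_t-X^{\sharp,i}_t|\Big\|_n\leq C\sqrt{n/N}\qquad\mbox{for all } j\geq0\mbox{ and }2\leq n<\infty .$$
\end{cor}

So a single coupling of trajectories has Gaussian tails at the scale $N^{-1/2}$. The reflection coupling of \cite{DEGZ} gives this scale for the first moment.

\begin{proof}
For $\eps\leq1\wedge(\lambda/2)$, the drift $b_t+\int B(\cdot,z)\mu_t(dz)$ satisfies $(C)$ with constants that do not depend on $\eps$. Each $\xi^i$ is a pseudo-orbit for this drift, with perturbation
$$e^i_t=\frac1N\sum_lB(\xi^i_t,\xi^l_t)-\int B(\xi^i_t,z)\,\mu_t(dz).$$
Take the independent shadows of theorem~\ref{th-as}. For $t\in[k,k+1]$, replacing the particles by their shadows changes $e^i_t$ by at most $3\eps z_k$ in $\LL_n$. After this replacement, Hoeffding's inequality bounds the $\LL_n$-norm by $C\sqrt{n/N}$. By (\ref{as}) and (\ref{gron}),
$$z_j\leq C\eps\max_{k\leq j}z_k+C\sqrt{n/N}.$$
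The $z_k$ are finite by (\ref{as2}). It remains to choose $\eps_0$ with $C\eps_0\leq1/2$.
\end{proof}

\subsection{Time discretization schemes}

Let the coefficients be time homogeneous, and let $\oX$ be a scheme with a small step $h$ such that $1/h$ is an integer. Suppose that the exponential moment in theorem~\ref{th-Ln} is bounded uniformly in time and in $h$, and that $\|\delta_k\|_{2n}\leq Ch^\vartheta$. Then some exact solution satisfies
\begin{equation}\label{num}
\sup_t\|X^\sharp_t-\oX_t\|_n\leq C_{n,x}\,h^\vartheta,\qquad\Big\|\sup_{t\leq T}|X^\sharp_t-\oX_t|\Big\|_n\leq C_{n,x}\,T^{1/n}h^\vartheta\quad(T\geq1).
\end{equation}
The exponential factor of Gronwall's lemma is thus replaced by an arbitrarily small power of $T$, whatever the Lyapunov exponents of the flow.

For the Euler scheme under $(E)$, the classical finite-time estimates \cite{KP} give $\vartheta=1/2$, and $\vartheta=1$ when $\sigma$ is constant. To check the moment condition, let $\Delta$ be one step from $y$. The inequality $\jp{y+\Delta}\leq\jp{y}+(y\cdot\Delta+|\Delta|^2/2)/\jp{y}$ gives $\EE e^{\beta\jp{y+\Delta}}\leq e^{\beta(1-ch)\jp{y}+C_\beta h}$ for small $h$. Iterating with Jensen's inequality gives a uniform bound.

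Under $(P)$, let $\Phi_t$ be the flow of $\dot y=b(y)$, and consider the splitting scheme
$$\oX_t=\Phi_{t-ih}(\oX_{ih})+\sigma(W_t-W_{ih}),\qquad ih\leq t\leq(i+1)h .$$
We have $\jp{\Phi_t(y)}\leq e^{-ct}\jp{y}+Ct$ and $\EE e^{\beta\jp{y+\sigma W_t}}\leq e^{\beta\jp{y}+C_\beta t}$, so all exponential moments are bounded. The drift error $e_t=b(\oX_t-\sigma(W_t-W_{ih}))-b(\oX_t)$ is $O(\sqrt h)$ in every $\LL_n$. The proof of corollary~\ref{cor-pert} then gives (\ref{num}) with $\vartheta=1/2$. This covers the stochastic Lorenz systems.

\subsection{Transport inequalities on path space}

Djellout, Guillin and Wu \cite{DGW} prove the following Talagrand inequality, with a constant independent of the horizon, under global contractivity. We need contractivity only outside a ball.

\begin{cor}
Assume $(C)$. For all $T$ and $x$, every probability measure $Q$ on $C([0,T],\RR^d)$ has a coupling $(\oX,X^\sharp)$ with the restriction $\mathbf P^T$ of $\mathbf P_{0,x}$ such that
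$$\EE\int_0^T|\oX_t-X^\sharp_t|^2dt\leq C\ \mathrm{Ent}(Q\,|\,\mathbf P^T).$$
\end{cor}

\begin{proof}
We may assume that the relative entropy is finite. By Girsanov's theorem, as in \cite{DGW}, the canonical process under $Q$ solves (\ref{sde}) with an extra adapted drift $e=\sigma u$, where $\EE\int_0^T|u_t|^2dt=2\,\mathrm{Ent}(Q\,|\,\mathbf P^T)$. Continue it after time $T$ with $e=0$. The claim follows from (\ref{as}), (\ref{gron}) and Young's convolution inequality.
\end{proof}

\section*{Appendix}

\subsection*{Proof of lemma~\ref{lem-basic}}

\emph{The flow.} Under $(E)$ and $(K)$ the first assertion is classical. Under $(P)$ we have $|b_t(y)|\leq C\jp{y}^\nu$. Consider a time interval starting at $u$ on which $|\sigma(W_t-W_u)|\leq\eps$. There $Y=X-\sigma(W-W_u)$ satisfies
$$Y\cdot\dot Y\leq C-c|X|^\nu+C\eps\jp{X}^\nu,$$
which is bounded above if $\eps$ is small. So the solution is global for every continuous path $W$. By the theory of ordinary differential equations it is a $C^1$ function of $(x,W)$.

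\emph{Moments.} Put $\alpha_u=\alpha e^{-\gamma(t-u)}$. Since $\sigma$ and $\nabla U$ are bounded, (\ref{lyap}) gives
$$(\partial_u+L_u)e^{\alpha_uU^\nu}\leq\alpha_u\big(\gamma U^\nu+CU^{\nu-1}-(c-C\alpha)U^{2\nu-2}\big)e^{\alpha_uU^\nu}\leq C\alpha_u\,e^{\alpha_uU^\nu}$$
when $\alpha$ and $\gamma$ are small, because $2\nu-2\geq\nu$. As $\int_s^t\alpha_u\,du\leq\alpha/\gamma$, It\^o's formula and Fatou's lemma give (\ref{mom1}). In the same way, $\beta_u=\beta e^{-\gamma(t-u)}$ satisfies $(\partial_u+L_u)e^{\beta_uU}\leq C(1+\beta)\beta_ue^{\beta_uU}$. This gives (\ref{mom2}).

\emph{Tangent process.} For a unit vector $e$, the process $\log|J_{s,t}(y)e|$ has drift at most $CU(X_{s,t}(y))$. By (\ref{lyap}), for $m_0$ large the process $\log|J_{s,t}(y)e|+m_0U(X_{s,t}(y))$ has drift bounded above by a constant. The bracket of its martingale part grows at a bounded rate. Doob's inequality for exponential martingales gives (\ref{tan}).

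\emph{Densities.} Under $(E)$ and $(K)$ we use the bounds
$$C^{-1}e^{-C|z-\phi(y)|^2}\leq p_{s,s+1}(y,z)\leq Ce^{-c|z-\phi(y)|^2},$$
where $\phi$ is the flow of $\dot y=b_t(y)$ from time $s$ to time $s+1$. They are \cite[theorem 1.2]{MPZ} and \cite[theorem 1.1]{DM} respectively. Since $|\phi(y)|\leq C\jp{y}$, they imply (\ref{dens}).

Under $(P)$ take $s=0$. The density $p(t,z)=p_{0,t}(y,z)$ is a continuous weak solution of the Fokker--Planck equation. We use the scaled parabolic Harnack inequality (see \cite{AS} and \cite[chapters 6 and 8]{BKRS}). Suppose that $\tilde p\geq0$ solves $\partial_t\tilde p=\frac12\mathrm{div}(a\nabla\tilde p)-\mathrm{div}(\tilde b\tilde p)$ on $]t-\varrho^2,t+\varrho^2]\times\{|\xi|<2\varrho\}$, with $|\tilde b|\leq K/\varrho$. Then
$$\tilde p(t,0)\leq C_K\,\tilde p(t+\varrho^2,\xi)\qquad\mbox{for }|\xi|\leq\varrho .$$
Apply this around $(1,z)$ with $\varrho=\jp{z}^{-\nu}/4$, and integrate in $\xi$. We get $p(1,z)\leq C\varrho^{-d}$, which proves the upper bound.

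For the lower bound let $|y|\leq R$. By (\ref{mom2}), $p(1/4,\cdot)\geq c_R$ at some point of a ball of radius $C_R$. Harnack's inequality then gives $p\geq c_R$ on $[1/2,1]\times\{|\xi|\leq1\}$. Given $z$, solve backward in time
$$\dot\zeta_t=b_t(\zeta_t)+K_0\jp{z}^{\nu-1}\zeta_t/\jp{\zeta_t},\qquad\zeta_1=z .$$
Since $\xi\cdot b_t(\xi)\geq-C\jp{\xi}^\nu$, a large constant $K_0$ ensures that $\frac{d}{dt}|\zeta_t|\geq2\jp{z}^{\nu-1}$ whenever $1\leq|\zeta_t|\leq\jp{z}$. Hence $|\zeta_t|\leq\jp{z}$ on $[0,1]$, and $|\zeta_{1-\theta}|\leq1$ for $\theta=\jp{z}^{2-\nu}/2$.

Put $N=\lceil8\jp{z}^\nu\rceil$ and $\varrho^2=\theta/N$, so that $\varrho\leq\jp{z}^{1-\nu}/4$. The function $\tilde p(t,\xi)=p(t,\zeta_t+\xi)$ solves the equation above with $\tilde b=b_t(\zeta_t+\xi)-\dot\zeta_t$. For $|\xi|<2\varrho$ we have $|\tilde b|\leq C\jp{z}^{\nu-1}\leq C/\varrho$. Applying Harnack's inequality $N$ times gives
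$$p(1,z)\geq C^{-N}p(1-\theta,\zeta_{1-\theta})\geq c_R\,C^{-N}.$$

\emph{Mixing.} By (\ref{mom2}), $P_{s,s+1}e^U\leq e^U/2+C$. By (\ref{dens}), on each sublevel set of $U$ the kernel $P_{s,s+1}$ dominates a fixed multiple of Lebesgue measure on the unit ball. Harris' theorem, in the form of \cite{HM11}, shows that each $P_{s,s+1}$ strictly contracts a total variation distance with weight $1+\beta e^U$. Both $\beta$ and the contraction factor depend only on the constants just mentioned. Composing these contractions gives (\ref{mix}).\qed

\end{document}
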